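# Sharp energy stability for the complex Monge–Ampère equation: The Kähler case

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact Kähler manifold of dimension $n$, uniqueness for the complex Monge–Ampère equation is quantified by Błocki's inequality, which bounds the Dirichlet integral of $u-v$ by the power $2^{1-n}$ of Aubin's functional $I(u,v)$. We show that the optimal exponent is $1/n$, on every such manifold and for all potentials of finite energy. Modulo constants, the optimal exponents for the $L^1$ distance and for Darvas's distance $d_1$ are $1/(n+1)$ and $1/2$. The proof resembles a regularization argument that Pooladian, Divol and Niles-Weed developed for discontinuous optimal transport maps. We also prove the Kähler counterpart of their strong convexity estimate: the first eigenvalue of a Kähler metric $\omega+dd^cu$ is at least $c/(1+\operatorname{osc}u)$, with no hypothesis on its curvature or volume form.

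## 1 Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n\ge2$, with $\int_X\omega^n=1$. The complex Monge–Ampère equation asks for an $\omega$-plurisubharmonic ($\omega$-psh) function $u$ such that

$$\omega_u^n=\mu,\qquad \omega_u:=\omega+dd^cu,$$

where $\mu$ is a given probability measure. Calabi's proof that $u$ is unique up to a constant rests on the quantity

$$I(u,v)=\int_X(u-v)(\omega_v^n-\omega_u^n)\ \ge 0 .$$

Up to a dimensional factor, $I(u,v)$ is the amount by which $v$ fails to solve the variational problem for $u$. It is therefore what variational methods control, and one needs to convert it into a distance between $u$ and $v$. The difficulty is that $I(u,v)$ is a Dirichlet integral whose coefficients may degenerate.

The standard conversion is due to Błocki [7]. For bounded potentials he proved

$$\int_X d(u-v)\wedge d^c(u-v)\wedge\omega^{n-1}\le C\,I(u,v)^{2^{1-n}}.\tag{1}$$

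His argument replaces the degenerate factors one at a time, and each replacement halves the exponent. Its extension to potentials of finite energy is a basic tool in the variational approach to Kähler–Einstein metrics [4, 5, 6]. It accounts for the exponent $2^{-n}$ in estimates for the $L^1$ distance, the capacity and the distance $d_1$ [6, 10, 20], and in Berman's stability theorem for optimal transport [3]. To our knowledge, the optimal exponents have remained unknown, as has the question of whether they must decay exponentially in $n$.

A similar degeneracy arises in optimal transport. Pooladian, Divol and Niles-Weed [25] study transport onto a discrete measure, where the map is discontinuous and the stability bounds for smooth maps do not apply. They regularize at a level $\varepsilon$, which creates a bias of order $\varepsilon$. The regularized error is at most $\varepsilon^{-1}$ times a gap in the dual objective, and balancing the two terms gives the optimal rate. To control the dual potentials, they use the log-concavity of the transported masses along a segment of potentials.

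Our proof has a similar structure on a Kähler manifold. The regularization is a step of length $\varepsilon$ toward an auxiliary potential, the dual gap is $I(u,v)$, and the concavity comes from Minkowski's determinant inequality.

### Main contributions

1. We prove (1) with exponent $1/n$, for potentials of finite energy and with any product of finite-energy currents in place of $\omega^{n-1}$ (Theorem 3.1). This improves the exponent for all $n\ge3$.
2. Modulo constants, we bound the $L^1$ distance by $I^{1/(n+1)}$ and $d_1$ by $I^{1/2}$ (Theorem 3.2). Both improve on $2^{-n}$ for all $n\ge2$.
3. We prove a spectral gap for Kähler metrics in $[\omega]$ that depends only on the oscillation of the potential (Theorem 3.6). Strong convexity and $\chi^2$-stability follow (Corollary 3.7).
4. We show that these exponents, and the dependence on the oscillation, are optimal on every $(X,\omega)$ (Section 4).

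### Notation

We use $dd^c=i\partial\bar\partial$, and integrals are over $X$ unless indicated. Outside Section 4, $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $n$. We write $x_+=\max(x,0)$, $\operatorname{osc}u=\sup u-\inf u$, and $\mathcal H=\{u\in C^\infty(X):\omega_u>0\}$.

## 2 Background on the Monge–Ampère equation

### 2.1 Energy and the semi-dual functional

For $u,v\in\mathcal H$ and Lipschitz functions $f,g$, set

$$T_{u,v}=\sum_{j=0}^{n-1}\omega_u^j\wedge\omega_v^{n-1-j},\qquad D_{u,v}(f,g)=\int df\wedge d^cg\wedge T_{u,v}.$$

The form $D_{u,v}$ is symmetric and nonnegative. Stokes' theorem gives

$$\int f\,(\omega_v^n-\omega_u^n)=D_{u,v}(f,u-v),\tag{2}$$

so $I(u,v)=D_{u,v}(u-v,u-v)$.

The Monge–Ampère energy is $E(u)=\frac1{n+1}\sum_{j=0}^n\int u\,\omega_u^j\wedge\omega^{n-j}$. For $\mu=\omega_u^n$, the functional $K_\mu(v)=\int v\,d\mu-E(v)$ plays the role of the semi-dual objective in optimal transport. As recalled in Appendix A,

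$$\tfrac1{n+1}I(u,v)\le K_\mu(v)-K_\mu(u)\le I(u,v).\tag{3}$$

The finite-energy class $\mathcal E^1$ consists of the decreasing limits of sequences in $\mathcal H$ along which $E$ is bounded below. For $u\le0$ in $\mathcal E^1$ we put $e(u)=\int(-u)\,\omega_u^n$.

### 2.2 Classical results

We rely on the following facts.

- **Compactness** [19]. The number $A=\sup\{\int(\sup u-u)\,\omega^n: u\text{ is }\omega\text{-psh}\}$ is finite.
- **Yau's theorem** [26]. Every smooth positive volume form of mass one equals $\omega_\rho^n$ for some $\rho\in\mathcal H$.
- **Approximation** [8, 9, 19]. Every $\omega$-psh function is a decreasing limit of elements of $\mathcal H$. The class $\mathcal E^1$ is convex and stable under maxima. For $u_0,\dots,u_n\in\mathcal E^1$, the product $\omega_{u_1}\wedge\dots\wedge\omega_{u_n}$ is a probability measure. The integral of $u_0$ against it is finite, and is continuous along sequences decreasing to limits in $\mathcal E^1$.

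For potentials in $\mathcal E^1$ and a product $S$ of $n-1$ of the associated currents, $\int d(u-v)\wedge d^c(u-v)\wedge S$ is understood as $\int(u-v)(\omega_v-\omega_u)\wedge S$.

### 2.3 Related work

A second line of stability results compares the densities of the two measures. It begins with Kołodziej [23], whose exponent was improved by Dinew and Zhang [16]. See [17, 11] for work in big classes. The device of mixing a potential with the solution of an equation whose density has been raised on a chosen set is Kołodziej's, and it also underlies Dinew's uniqueness theorem [15]. We use it to build our regularization. Those arguments apply the comparison principle and involve the total variation of $\omega_u^n-\omega_v^n$, which $I(u,v)$ does not control.

In optimal transport, dimension-free exponents were derived from strong convexity of the semi-dual by Delalande and Mérigot [14]. Delalande [13] proved the entropic version on which [25] builds. Letrouit and Manole [24] give recent sharp results for Brenier potentials. These results concern convex functions on $\mathbb R^d$, which correspond to toric potentials.

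Uniform Sobolev and Poincaré inequalities for Kähler metrics without curvature bounds are due to Guo, Phong, Song and Sturm [21]. See also [18, 22] for related geometric estimates. These works assume an integrability bound on $\omega_u^n/\omega^n$ strong enough to force $u$ to be bounded. For the Poincaré inequality, we need only the bound on $u$.

## 3 Stability of potentials in the finite-energy setting

Our first assumption bounds the size of the potentials.

**(A)** The functions $u,v,w_1,\dots,w_n\in\mathcal E^1$ are nonpositive, and $A$, $e(u)$, $e(v)$ and all $e(w_j)$ are at most $R$.

For example, (A) holds if $R\ge A$ and all the functions take values in $[-R,0]$. Our main result is the following.

**Theorem 3.1.** *Under (A),*

$$\int d(u-v)\wedge d^c(u-v)\wedge\omega_{w_1}\wedge\dots\wedge\omega_{w_{n-1}}\lesssim I(u,v)^{\frac1n}R^{1-\frac1n}.$$

For any constant $c$, the left side is at most $\int|u-v-c|\,(\omega_u+\omega_v)\wedge\omega_{w_1}\wedge\dots\wedge\omega_{w_{n-1}}$. Theorem 3.1 therefore follows from the case $k=n-1$ of the next statement.

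**Theorem 3.2.** *Under (A), there is a constant $c$, depending only on $u$ and $v$, such that for $1\le k\le n$,*

$$\int|u-v-c|\;\omega_{w_1}\wedge\dots\wedge\omega_{w_k}\wedge(\omega_u+\omega_v)^{n-k}\lesssim I(u,v)^{\frac1{k+1}}R^{\frac k{k+1}}.\tag{4}$$

Taking $k=n$ with $w_j=0$, and then $k=1$ with $w_1\in\{u,v\}$, gives

$$\int|u-v-c|\,\omega^n\lesssim I(u,v)^{\frac1{n+1}}R^{\frac n{n+1}},\qquad \int|u-v-c|\,(\omega_u^n+\omega_v^n)\lesssim\sqrt{R\,I(u,v)}.\tag{5}$$

By a theorem of Darvas [12], the last integral is comparable to $d_1(u,v+c)$.

**Remark 3.3.** The finite-energy form of (1) in [4] has the exponent $2^{1-n}$, but when all $w_j$ equal $w$ it allows $\max\{I(u,w),I(v,w)\}$ in place of $R$. We determine the optimal exponent on sets of bounded energy, and do not claim that refinement.

Theorem 3.2 comes from a trade-off in a regularization parameter.

**Proposition 3.4.** *Let $u,v,w\in\mathcal H$ with $u,w\le0$ and $A,e(u),e(w)\le R$. Let $c$ satisfy $\omega_u^n(\{u-v\le c\})\ge\frac12$. For $1\le k\le n$ and $0<\varepsilon\le\frac12$,*

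$$\int(u-v-c)_+\,\omega_w^k\wedge\omega_u^{n-k}\lesssim\varepsilon^{-k}I(u,v)+\varepsilon R .$$

The term $\varepsilon R$ is the bias. The other term comes from the following bound, which takes the place of [25, Proposition 3.9]. Its right side depends neither on $\varepsilon$ nor on the regularizing potential.

**Proposition 3.5.** *Let $u,v,\rho\in\mathcal H$, $0<\varepsilon\le\frac12$ and $s\in\mathbb R$. Put $u_\varepsilon=(1-\varepsilon)u+\varepsilon\rho$. Then*

$$\int(u_\varepsilon-v-s)_+\,(\omega_{u_\varepsilon}^n-\omega_u^n)\le2^{n-3}I(u,v).$$

For bounded potentials, the second estimate in (5) has an $L^2$ version. Define

$$\mathcal D_u(f)=\int df\wedge d^cf\wedge\omega_u^{n-1},\qquad\lambda_1(\omega_u)=\inf_{f\text{ nonconstant}}\frac{\mathcal D_u(f)}{\operatorname{Var}_{\omega_u^n}(f)} .$$

For $u\in\mathcal H$, this is the first nonzero eigenvalue of the Laplacian of $\omega_u$, up to a dimensional factor. Our second assumption is:

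**(B)** The function $u$ is $\omega$-psh, and $A+\lambda_1(\omega)^{-1}+\operatorname{osc}u\le M$.

**Theorem 3.6.** *If $u\in\mathcal H$ satisfies (B), then $\lambda_1(\omega_u)\gtrsim1/M$.*

This yields the Kähler counterparts of [25, Propositions D.1 and 3.11]. No lower bound on the ratio of the two measures is needed.

**Corollary 3.7.** *Let $u$ satisfy (B), let $v$ be bounded and $\omega$-psh, and put $\mu=\omega_u^n$, $\nu=\omega_v^n$. Then*

$$\operatorname{Var}_\mu(u-v)\lesssim M\big(K_\mu(v)-K_\mu(u)\big),\qquad \operatorname{Var}_\mu(u-v)\lesssim M^2\chi^2(\nu\|\mu).$$

*If $u-v$ is $L$-Lipschitz, then also $\operatorname{Var}_\mu(u-v)\lesssim ML\,W_1(\mu,\nu)$.*

### Proof sketch of Theorems 3.2 and 3.6

Since $\omega_{u_\varepsilon}^n-\omega_u^n$ has total mass zero, it cannot be positive everywhere. We confine its negative part to a set $G$ on which the test function of Proposition 3.5 vanishes. Yau's theorem provides a potential whose volume form exceeds $\omega_u^n$ by a fixed factor outside $G$, and we mix it with a little of $w$ to get $\rho$. Concavity along the segment from $u$ to $\rho$ then gives

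$$\omega_{u_\varepsilon}^n-\omega_u^n\gtrsim\varepsilon^k\,\omega_w^k\wedge\omega_u^{n-k}\quad\text{outside }G.$$

Passing from $u_\varepsilon$ back to $u$ costs $\varepsilon R$. Appendix B gives the details and optimizes over $\varepsilon$.

For Theorem 3.6, we raise the density on a set of small mass $m$. We must show that the resulting potential $v$ satisfies $I(u,v)\lesssim Mm$. This follows from a tail bound for $u-v$ that is linear in $I(u,v)$, proved in Appendix C. Appendix D completes the argument.

## 4 Optimality of the estimates

In this section, implicit constants may depend on $(X,\omega)$ and on the fixed choices below, but not on the parameters $\delta$ and $L$.

### 4.1 The exponents cannot be increased

**Proposition 4.1.** *On every $(X,\omega)$, none of the exponents of $I(u,v)$ in Theorem 3.1, (4) and (5) can be increased, even for uniformly bounded $u,v$ and $w_j=0$.*

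*Proof.* Choose a chart $U$ centered at a point, with a potential $\varrho$ of $\omega$ such that $\varrho(0)=0$ and $\varrho>0$ on $\overline U\setminus\{0\}$. This is achieved by subtracting a pluriharmonic polynomial and shrinking $U$. Fix $r>0$ with $\varrho>3r$ near $\partial U$. Rescale the coordinates so that the unit ball $B$ has closure in $\{\varrho<r\}$.

Write $z=(z',z'')\in\mathbb C^{n-k}\times\mathbb C^k$. For $0<\delta\le1$ let $p=a(|z'|^2+\delta|z''|^2)$, where $a>0$ is fixed so that $p\le r$ on $U$. The function $u=(p+r-\varrho)_+$, extended by zero, is $\omega$-psh. It takes values in $[0,2r]$, and $\omega_u=dd^cp$ on $B$.

If $f\in C_c^\infty(B)$ and $\pm dd^cf\le\frac12dd^cp$, then $v=u-f$ is $\omega$-psh and

$$I(u,v)\asymp\int_Bdf\wedge d^cf\wedge(dd^cp)^{n-1}\asymp\delta^k\int_B\big(|\partial_{z'}f|^2+\delta^{-1}|\partial_{z''}f|^2\big).$$

Fix a nonzero $\chi\in C_c^\infty(B)$ and a sufficiently small $b>0$.

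First take $f=b\delta\chi$. Then $I(u,v)\lesssim\delta^{k+1}$. Since $\omega^k\wedge\omega_u^{n-k}\gtrsim\omega^n$ on $B$, the left side of (4) is $\gtrsim\delta$ for every $c$.

Next take $k=n-1$ and $f=b\delta\chi\cos(\delta^{-1/2}\operatorname{Re}z_1)$. For $j,l\ge2$ we have

$$|f_{1\bar1}|\lesssim b,\qquad|f_{1\bar j}|\lesssim b\sqrt\delta,\qquad|f_{j\bar l}|\lesssim b\delta,$$

so $f$ is admissible. Now $I(u,v)\lesssim\delta^n$, whereas $\int df\wedge d^cf\wedge\omega^{n-1}\gtrsim\delta$ for small $\delta$.

For the second estimate in (5), take $u=0$ and $v=b\delta\chi$. Then $I(u,v)\asymp\delta^2$ and the left side is $\gtrsim\delta$.

In each case, (A) holds with a fixed $R$ after subtracting a constant from $u$ and $v$. Let $\delta\to0$. ∎

### 4.2 The spectral gap has the right order

**Proposition 4.2.** *On every $(X,\omega)$ there are $u_L\in\mathcal H$ with $\operatorname{osc}u_L\asymp L$ and $\lambda_1(\omega_{u_L})\lesssim1/L$ as $L\to\infty$.*

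*Proof.* Let $\chi\in C_c^\infty(B)$ take values in $[0,1]$ and equal $1$ near $0$. For a small fixed $a>0$, the function $u_L=a\chi\log(|z|^2+e^{-L})$ satisfies $\omega_{u_L}\ge\omega/2$ for all $L\ge1$.

By scaling, $\omega_{u_L}^n$ gives mass $\gtrsim1$ to $\{|z|^2\le e^{-L}\}$, where $u_L\le-aL+a\log2$. It also gives mass $\gtrsim1$ to $X\setminus B$, where $u_L=0$. Hence the variance of $u_L$ is $\gtrsim L^2$. On the other hand, $\mathcal D_{u_L}(u_L)\le I(u_L,0)\le\operatorname{osc}u_L\lesssim L$. ∎

## 5 Conclusion

On sets of bounded energy, Aubin's functional controls the Dirichlet integral, the $L^1$ distance and the distance $d_1$ with the exact exponents $1/n$, $1/(n+1)$ and $1/2$. At a bounded potential, the variational problem is strongly convex with respect to the variance under its own Monge–Ampère measure. We have not treated big cohomology classes, the non-Archimedean setting covered by [10], or the refinement in Remark 3.3.

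## Appendix A. Reminders on the Monge–Ampère energy

For $u,v\in\mathcal H$, let $b_j=\int(v-u)\,\omega_v^j\wedge\omega_u^{n-j}$. By Stokes' theorem, $b_0\ge b_1\ge\dots\ge b_n$. Also $b_0-b_n=I(u,v)$, and the standard cocycle formula reads

$$E(v)-E(u)=\frac1{n+1}\sum_{j=0}^nb_j.$$

These facts give (3). They also give

$$E(v)\le E(u)+\int(v-u)\,\omega_u^n,\tag{6}$$

so $E$ is concave. Taking $u=0$ and $v\le0$, we obtain

$$\frac{e(v)}{n+1}\le-E(v)\le\frac n{n+1}e(v)+\frac1{n+1}\int(-v)\,\omega^n\le e(v).\tag{7}$$

The next lemma is well known [19]. We include its proof to track the constants.

**Lemma A.1.** *Let $u_0,\dots,u_n\in\mathcal H$ be nonpositive with $e(u_j)\le R$.*

1. *Every convex combination $\bar u$ of the $u_j$ satisfies $e(\bar u)\le(n+1)R$.*
2. *We have $\int(-u_0)\,\omega_{u_1}\wedge\dots\wedge\omega_{u_n}\lesssim R$.*
3. *If $\rho\in\mathcal H$, $\sup\rho=0$ and $\omega_\rho^n\le(1+\frac1{2n})\omega_{u_0}^n$, then $e(\rho)\lesssim A+R$.*

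*Proof.* The first claim follows from (7) and the concavity of $E$. For the second, let $\bar u$ be the average of the $u_j$, and use $-u_0\le-(n+1)\bar u$ and $\omega_{u_j}\le(n+1)\omega_{\bar u}$.

For the third, (6), (7) and $E(u_0)\le0$ give

$$\int(-\rho)\,\omega_{u_0}^n\le-E(\rho)+e(u_0)\le\frac n{n+1}e(\rho)+A+R .$$

Thus $e(\rho)\le\frac{2n+1}{2n+2}e(\rho)+2(A+R)$, which proves the claim. ∎

## Appendix B. Proof of the sharp stability estimates

*Proof of Proposition 3.5.* The function $F=(u_\varepsilon-v-s)_+$ is Lipschitz, and $dF=\mathbf 1_{\{F>0\}}d(u_\varepsilon-v)$ almost everywhere. Applying (2) to the pairs $(u,v)$ and $(u_\varepsilon,v)$ and subtracting, we get

$$\int F\,(\omega_{u_\varepsilon}^n-\omega_u^n)=D_{u,v}(F,u-v)-D_{u_\varepsilon,v}(F,F).$$

Since $\omega_{u_\varepsilon}\ge\frac12\omega_u$, we have $D_{u_\varepsilon,v}(F,F)\ge2^{1-n}D_{u,v}(F,F)$. Put $x=D_{u,v}(F,F)^{1/2}$. By Cauchy–Schwarz, the right side is at most

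$$x\,I(u,v)^{1/2}-2^{1-n}x^2\le2^{n-3}I(u,v).\qquad∎$$

*Proof of Proposition 3.4.* Write $\mu=\omega_u^n$ and $\sigma=\omega_w^k\wedge\omega_u^{n-k}$. Let $\eta=\frac1{2n}$, and define $\tau\in(0,1)$ by $(1-\tau)^n(1+\eta)=1$.

*Step 1: the regularization.* Consider the open set

$$G=\{u-v<c+\varepsilon R\}\cap\{u>-8R\}.$$

Markov's inequality gives $\mu(\{u\le-8R\})\le\frac18$, so $\mu(G)\ge\frac38$. Choose $\chi\in C_c^\infty(G)$ with $0\le\chi\le4$ and $\int\chi\,d\mu=1$. The density $1+\eta(1-\chi)$ has integral one and is at least $1-3\eta>0$. By Yau's theorem, there is $\rho_0\in\mathcal H$ with

$$\omega_{\rho_0}^n=(1+\eta(1-\chi))\,\mu,\qquad\sup\rho_0=0.$$

Lemma A.1(3) gives $e(\rho_0)\lesssim R$. Set

$$\rho=(1-\tau)\rho_0+\tau w,\qquad u_\varepsilon=(1-\varepsilon)u+\varepsilon\rho,\qquad F=(u_\varepsilon-v-c-9\varepsilon R)_+ .$$

We have $u_\varepsilon-v=u-v+\varepsilon(\rho-u)$ and $\rho\le0$. Therefore $F=0$ on $G$.

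*Step 2: the regularized error.* Write $\omega_{u_\varepsilon}=\alpha+\varepsilon\tau\omega_w$, where

$$\alpha=(1-\varepsilon)\omega_u+\varepsilon(1-\tau)\omega_{\rho_0}\ge\tfrac12\omega_u .$$

Outside $G$ we have $\omega_{\rho_0}^n=(1+\eta)\mu$. Minkowski's determinant inequality then gives

$$(\alpha^n/\mu)^{1/n}\ge1-\varepsilon+\varepsilon(1-\tau)(1+\eta)^{1/n}=1 .$$

Keeping two terms of the binomial expansion, we find that outside $G$,

$$\omega_{u_\varepsilon}^n\ge\alpha^n+(\varepsilon\tau)^k\omega_w^k\wedge\alpha^{n-k}\ge\mu+2^{k-n}(\varepsilon\tau)^k\sigma .$$

Since $F$ is nonnegative and vanishes on $G$, Proposition 3.5 yields $\int F\,d\sigma\lesssim\varepsilon^{-k}I(u,v)$.

*Step 3: the bias.* Because $u,\rho\le0$, we have

$$(u-v-c)_+\le F+\varepsilon(9R-\rho)$$

on all of $X$. Lemma A.1(2), applied to $\rho_0$ and to $w$, gives $\int(-\rho)\,d\sigma\lesssim R$. Integrating against $\sigma$ completes the proof. ∎

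*Proof of Theorem 3.2.* Suppose first that all potentials lie in $\mathcal H$. Put $I=I(u,v)$, $m=\frac12(u+v)$ and $w=\frac1k\sum_{j\le k}w_j$. By Lemma A.1(1), $e(m),e(w)\lesssim R$. Directly from the definition of $I$,

$$I(m,v)+I(m,u)=\tfrac12I,\qquad I\le e(u)+e(v)\le2R .$$

Let $c$ be a median of $u-v$ under $\omega_m^n$. Note that $m-v=\frac12(u-v)$ and $m-u=-\frac12(u-v)$. Apply Proposition 3.4 to the pair $(m,v)$ with the constant $c/2$, and to the pair $(m,u)$ with $-c/2$. Adding the results gives

$$\int|u-v-c|\,\omega_w^k\wedge\omega_m^{n-k}\lesssim\varepsilon^{-k}I+\varepsilon R .$$

Choose $\varepsilon=\frac12\big(\frac{I}{2R}\big)^{1/(k+1)}$, or let $\varepsilon\to0$ if $I=0$. Since $\omega_{w_j}\le k\omega_w$ and $\omega_u+\omega_v=2\omega_m$, this proves (4).

In general, approximate each potential by a decreasing sequence in $\mathcal H$. After subtracting constants that tend to zero, the approximants eventually satisfy (A) with $2R$. The medians $c_i$ depend only on the approximants of $u$ and $v$. They are bounded, by Markov's inequality and Lemma A.1(2), so a subsequence converges to some $c$.

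Replacing $c_i$ by $c$ changes the left side of (4) by at most $2^n|c_i-c|$. Finally,

$$|u-v-c|=2\max(u,v+c)-u-v-c,$$

so both sides of (4) converge, by the approximation results of Section 2.2. ∎

## Appendix C. Control of the tails

**Proposition C.1.** *Let $u,v\in\mathcal H$ with $\sup u=\sup v=0$, and let $u$ satisfy (B). Put $h=u-v$. There is a constant $C_0$, depending only on $n$, such that*

$$\int_{\{h\ge4M\}}h\,\omega_u^n\le C_0\,I(u,v).$$

*Proof.* We show that for $t\ge2M$,

$$t\;\omega_u^n(\{h\ge2t\})\lesssim\int_{\{t<h<2t\}}dh\wedge d^ch\wedge T_{u,v}.\tag{8}$$

Summing (8) over $t=2^jM$, $j\ge1$, gives the proposition. The proof of (8) localizes Błocki's integration by parts [7]. After localization the error terms can be absorbed, so no exponent is lost.

*Step 1: truncation.* Note that $h\ge-M$. Let $\kappa$ be smooth and concave, with $0\le\kappa'\le1$, $\kappa(x)=x$ for $x\le3t$, and $\kappa\le4t$. Put $\tilde h=\kappa(h)$ and $\tilde v=u-\tilde h$. Then

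$$\omega_{\tilde v}=(1-\kappa'(h))\omega_u+\kappa'(h)\omega_v-\kappa''(h)\,dh\wedge d^ch\ge0 .$$

Define

$$\theta=\tfrac12(\omega_u+\omega_{\tilde v}),\qquad\Theta=\tfrac12(\omega+\theta),\qquad g=-\tfrac14(u+\tilde v).$$

Then $\Theta-\theta=\omega-\Theta=dd^cg$ and $|g|\le2t$. The forms $\omega$, $\theta$ and $\omega_u$ are all at most $4\Theta$.

Let $s=\min\{(h/t-1)_+,1\}$, $p=2^n$ and $q_k=2^n-2^{n-k}$. These exponents satisfy $q_0=0$, $q_{n-1}=p-2$ and $2q_{k+1}=q_k+p$. Set $\phi=s^{p/2}$ and

$$a_k=\int s^{q_k}\,ds\wedge d^cs\wedge\Theta^k\wedge\theta^{n-1-k},\qquad0\le k\le n-1 .$$

If $S'$ is any product of $n-1$ factors chosen from $\omega,\theta,\Theta$, then

$$\int d\phi\wedge d^c\phi\wedge S'\lesssim a_{n-1}.\tag{9}$$

*Step 2: the mass is controlled by $a_{n-1}$.* Since $h\le-v$, we have $\omega^n(\{\phi>0\})\le A/t\le\frac12$. Hence

$$\int\phi^2\omega^n\le2\operatorname{Var}_{\omega^n}(\phi)\lesssim\lambda_1(\omega)^{-1}a_{n-1}\le t\,a_{n-1}.$$

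Apply the second inequality of Lemma E.1 a total of $n$ times, each time exchanging one factor $\Theta$ for $\omega$. With (9), this gives

$$\int\phi^2\Theta^n\lesssim t\,a_{n-1}.\tag{10}$$

The first inequality of Lemma E.1 then gives, for every $S'$ as above,

$$\int s^p\,dg\wedge d^cg\wedge S'\lesssim t^2a_{n-1}.\tag{11}$$

*Step 3: $a_{n-1}$ is controlled by $a_0$.* Fix $0\le k\le n-2$. Put $S=\Theta^k\wedge\theta^{n-2-k}$, $q=q_{k+1}$ and $\Gamma=s^{q+1}/(q+1)$. Almost everywhere on $\{ds\ne0\}$ we have $d^c\tilde h=t\,d^cs$. Two integrations by parts give

$$t\int s^q\,ds\wedge d^cs\wedge dd^cg\wedge S=-\int\Gamma\,dd^c\tilde h\wedge dd^cg\wedge S=\int s^q\,ds\wedge d^cg\wedge(\omega_u-\omega_{\tilde v})\wedge S .$$

Apply Cauchy–Schwarz separately to $\omega_u\wedge S$ and to $\omega_{\tilde v}\wedge S$, splitting $s^q=s^{q_k/2}s^{p/2}$. Using $\Theta=\theta+dd^cg$, $s^q\le s^{q_k}$ and (11), we obtain

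$$a_{k+1}\le a_k+\frac2t\,a_k^{1/2}\Big(\int s^p\,dg\wedge d^cg\wedge\theta\wedge S\Big)^{1/2}\le a_k+C\sqrt{a_ka_{n-1}},$$

where $C$ depends only on $n$.

If $a_{n-1}>0$, the ratios $x_k=a_k/a_{n-1}$ satisfy $x_{k+1}\le x_k+C\sqrt{x_k}$ and $x_{n-1}=1$. This forces $x_0\gtrsim1$. Thus $a_{n-1}\lesssim a_0$, which also holds trivially if $a_{n-1}=0$.

Since $\phi=1$ on $\{h\ge2t\}$, estimate (10) now gives

$$t\;\omega_u^n(\{h\ge2t\})\lesssim t^2a_0=\int_{\{t<h<2t\}}dh\wedge d^ch\wedge\theta^{n-1}.$$

On the domain of integration $\tilde v=v$, so $\theta^{n-1}\le T_{u,v}$ there. This proves (8). ∎

## Appendix D. Strong convexity of the semi-dual functional

*Proof of Theorem 3.6.* Normalize $\sup u=0$ and write $\mu=\omega_u^n$. We first show that if $f\ge0$ is Lipschitz and vanishes on an open set $G$ with $\mu(G)\ge\frac12$, then

$$r^2\mu(\{f\ge r\})\lesssim M\,\mathcal D_u(f)\qquad\text{for all }r>0.\tag{12}$$

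Choose $\chi\in C_c^\infty(G)$ with $0\le\chi\le4$ and $\int\chi\,d\mu=1$. Let $\gamma:X\to[0,1]$ be smooth, and put $m=\int\gamma\,d\mu$ and $\eta=\min\{\frac18,\frac1{2C_0}\}$. Yau's theorem gives $v\in\mathcal H$ with

$$\omega_v^n=(1+\eta(\gamma-m\chi))\,\mu,\qquad\sup v=0 .$$

Let $h=u-v$. Since $h+M\ge0$, Proposition C.1 gives

$$I(u,v)=\eta\int(h+M)(\gamma-m\chi)\,d\mu\le\eta\int(h+M)\gamma\,d\mu\le5\eta Mm+\tfrac12I(u,v).$$

Thus $I(u,v)\le10\eta Mm$.

Outside $G$, the inequality of arithmetic and geometric means gives

$$\omega_v\wedge\omega_u^{n-1}\ge(1+\eta\gamma)^{1/n}\mu\ge\Big(1+\frac{\eta\gamma}{2n}\Big)\mu .$$

As $f$ is nonnegative and vanishes on $G$,

$$\frac\eta{2n}\int f\gamma\,d\mu\le\int f\,(\omega_v-\omega_u)\wedge\omega_u^{n-1}=\int df\wedge d^ch\wedge\omega_u^{n-1}\le\sqrt{\mathcal D_u(f)\,I(u,v)} .$$

We conclude that

$$\Big(\int f\gamma\,d\mu\Big)^2\lesssim M\,\mathcal D_u(f)\int\gamma\,d\mu.$$

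By approximation in $L^1(\mu)$, this holds for $\gamma=\mathbf 1_{\{f\ge r\}}$, which proves (12).

We finish with Maz'ya's truncation argument (see [1]). Let $f$ be Lipschitz with $\mu$-median zero, and set $f_j=\min\{(f-2^j)_+,2^j\}$ for $j\in\mathbb Z$. Each $f_j$ vanishes on the open set $\{f<2^j\}$, whose measure is at least $\frac12$. Applying (12) to $f_j$ with $r=2^j$ gives

$$\int f_+^2\,d\mu\le\sum_j4^{j+2}\mu(\{f\ge2^{j+1}\})\lesssim M\sum_j\mathcal D_u(f_j)\le M\,\mathcal D_u(f).$$

The same bound holds for $-f$. Therefore $\operatorname{Var}_\mu(f)\lesssim M\,\mathcal D_u(f)$. ∎

*Proof of Corollary 3.7.* For $u,v\in\mathcal H$, Theorem 3.6 and $\mathcal D_u(u-v)\le I(u,v)$ give

$$\operatorname{Var}_\mu(u-v)\lesssim M\,I(u,v).\tag{13}$$

For bounded potentials, take decreasing approximants $u_i,v_i\in\mathcal H$. They are uniformly bounded, and $\limsup_i\operatorname{osc}u_i\le\operatorname{osc}u$. Both (3) and (13) pass to the limit by the Bedford–Taylor convergence theorems [2]. This proves the first claim.

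The other two claims follow from (13) and the respective bounds

$$I(u,v)\le\sqrt{\operatorname{Var}_\mu(u-v)\,\chi^2(\nu\|\mu)},\qquad I(u,v)\le L\,W_1(\mu,\nu).\qquad∎$$

## Appendix E. An auxiliary lemma

**Lemma E.1.** *Let $\alpha,\alpha'$ be smooth closed semipositive $(1,1)$-forms with $\alpha-\alpha'=dd^cg$ and $|g|\le L$, where $L>0$. Let $S$ be a product of $n-1$ smooth closed semipositive $(1,1)$-forms, and let $\phi$ be Lipschitz. Put*

$$Q=\int\phi^2\alpha\wedge S,\qquad Q'=\int\phi^2\alpha'\wedge S,\qquad D=\int d\phi\wedge d^c\phi\wedge S .$$

*Then*

$$\int\phi^2\,dg\wedge d^cg\wedge S\le2L(Q+Q')+4L^2D,\qquad Q\le3Q'+10LD .$$

*Proof.* Let $Y=\int\phi^2\,dg\wedge d^cg\wedge S$. By Stokes' theorem and Cauchy–Schwarz,

$$Y=-\int\phi^2g\,dd^cg\wedge S-2\int\phi g\,d\phi\wedge d^cg\wedge S\le L(Q+Q')+2L\sqrt{DY}.$$

Since $2L\sqrt{DY}\le Y/2+2L^2D$, the first inequality follows. Similarly,

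$$Q-Q'=-2\int\phi\,d\phi\wedge d^cg\wedge S\le\frac Y{4L}+4LD\le\frac{Q+Q'}2+5LD,$$

which gives the second. ∎

## References

[1] D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste. Sobolev inequalities in disguise. *Indiana Univ. Math. J.* 44 (1995).

[2] E. Bedford, B. A. Taylor. A new capacity for plurisubharmonic functions. *Acta Math.* 149 (1982); Fine topology, Šilov boundary, and $(dd^c)^n$. *J. Funct. Anal.* 72 (1987).

[3] R. Berman. Convergence rates for discretized Monge–Ampère equations and quantitative stability of optimal transport. *Found. Comput. Math.* 21 (2021).

[4] R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi. Kähler–Einstein metrics and the Kähler–Ricci flow on log Fano varieties. *J. Reine Angew. Math.* 751 (2019).

[5] R. Berman, S. Boucksom, V. Guedj, A. Zeriahi. A variational approach to complex Monge–Ampère equations. *Publ. Math. IHÉS* 117 (2013).

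[6] R. Berman, S. Boucksom, M. Jonsson. A variational approach to the Yau–Tian–Donaldson conjecture. *J. Amer. Math. Soc.* 34 (2021).

[7] Z. Błocki. Uniqueness and stability for the complex Monge–Ampère equation on compact Kähler manifolds. *Indiana Univ. Math. J.* 52 (2003).

[8] Z. Błocki, S. Kołodziej. On regularization of plurisubharmonic functions on manifolds. *Proc. Amer. Math. Soc.* 135 (2007).

[9] S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi. Monge–Ampère equations in big cohomology classes. *Acta Math.* 205 (2010).

[10] S. Boucksom, M. Jonsson. Measures of finite energy in pluripotential theory: a synthetic approach. Preprint, 2023.

[11] Q.-T. Dang, L. Zhang, B. Zhou. Uniqueness and stability of Monge–Ampère potentials in big cohomology classes. arXiv:2609.00810.

[12] T. Darvas. The Mabuchi geometry of finite energy classes. *Adv. Math.* 285 (2015).

[13] A. Delalande. Nearly tight convergence bounds for semi-discrete entropic optimal transport. *AISTATS* (2022).

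[14] A. Delalande, Q. Mérigot. Quantitative stability of optimal transport maps under variations of the target measure. *Duke Math. J.* 172 (2023).

[15] S. Dinew. Uniqueness in $\mathcal E(X,\omega)$. *J. Funct. Anal.* 256 (2009).

[16] S. Dinew, Z. Zhang. On stability and continuity of bounded solutions of degenerate complex Monge–Ampère equations over compact Kähler manifolds. *Adv. Math.* 225 (2010).

[17] H.-S. Do, D.-V. Vu. Quantitative stability for the complex Monge–Ampère equations. Preprint, 2022.

[18] V. Guedj, T. D. Tô. Kähler families of Green's functions. Preprint, 2024.

[19] V. Guedj, A. Zeriahi. *Degenerate Complex Monge–Ampère Equations.* EMS, 2017.

[20] V. Guedj, A. Zeriahi. Stability of solutions to complex Monge–Ampère equations in big cohomology classes. *Math. Res. Lett.* 19 (2012).

[21] B. Guo, D. H. Phong, J. Song, J. Sturm. Sobolev inequalities on Kähler spaces. Preprint, 2023.

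[22] B. Guo, J. Song, J. Sturm. Geometric stability for complex Monge–Ampère equations. arXiv:2609.28978.

[23] S. Kołodziej. The Monge–Ampère equation on compact Kähler manifolds. *Indiana Univ. Math. J.* 52 (2003).

[24] C. Letrouit, T. Manole. Sharp stability of Brenier potentials and its link to Poincaré inequalities. arXiv:2610.37659.

[25] A.-A. Pooladian, V. Divol, J. Niles-Weed. Minimax estimation of discontinuous optimal transport maps: The semi-discrete case. arXiv:2301.11302.

[26] S.-T. Yau. On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I. *Comm. Pure Appl. Math.* 31 (1978).
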